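\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\mathrm{mix}}}
\newcommand{\Sep}{\mathrm{Sep}}

\begin{document}
\title{Mixing time of random walk on critical dynamical random cluster:\\ a phase transition in the cluster weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a random walker on the two-dimensional torus of side-length $n$, whose edges follow the rate-$\mu$ Glauber dynamics of the critical random cluster model with $1\le q<4$, started from equilibrium. We determine the mixing time when $\mu\le n^{-8}$, and find that it undergoes a phase transition at $q_*=4\cos^2(\pi\sqrt{14}/4)\approx3.84$. For $q<q_*$ it is of order $1/\mu$, however large the torus is. For $q>q_*$ it is $n^{\alpha+o(1)}/\mu$, with an explicit exponent $\alpha=\alpha(q)>0$. For fixed $\mu$ and large $n$, we show that it lies between $n^2\mu^{-a}$ and $n^2\mu^{-7/8}$ up to constants, for some $a>0$. The proof combines a multi-scale analysis of the contacts between critical clusters with an entropy argument, and needs no mixing estimate for the environment.
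\end{abstract}

\section{Introduction}
Let $\T_n=(\Z/n\Z)^2$. A configuration $\eta\in\{0,1\}^{E(\T_n)}$ declares each edge \emph{open} or \emph{closed}, and its \emph{clusters} are the connected components formed by the open edges. The random cluster measure with parameters $p\in(0,1)$ and $q\ge1$ is
\[
 \nu(\eta)\propto p^{\#\text{open edges}}(1-p)^{\#\text{closed edges}}q^{\#\text{clusters}}.
\]
In the dynamical model $\{\eta_t\}_{t\ge0}$, every edge is resampled at rate $\mu\in(0,1]$ from its conditional law under $\nu$ given the other edges. A walker $X_t$ picks one of its four incident edges uniformly at rate $1$, and crosses it if it is open. The \emph{full system} $M_t=(X_t,\eta_t)$ is a Markov chain, reversible with respect to $\pi\times\nu$, where $\pi$ is uniform on $\T_n$.

This model was introduced by Lelli and Stauffer~\cite{LS}, who proved that it mixes in time of order $n^2/\mu$ when $p$ is small. They pointed out that the critical case was not understood even for $q=1$, and that mixing might be faster there. This paper treats the critical case in the plane. Throughout,
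\[
 1\le q<4\qquad\text{and}\qquad p=p_{\mathrm c}(q)=\frac{\sqrt q}{1+\sqrt q}.
\]

From a worst-case state, the full system has to wait for the critical Glauber dynamics itself to mix, which is a question that does not involve the walker. We therefore start from a stationary environment, as in~\cite[Theorem~1.3]{LS}. Let $\upsilon_t$ be the law of $M_t$ when $X_0=0$ and $\eta_0\sim\nu$, and set
\[
 d(t)=\|\upsilon_t-\pi\times\nu\|_{\mathrm{TV}},\qquad \Tm(\eps)=\inf\{t\colon d(t)\le\eps\}.
\]
By reversibility, $d(t)$ also equals the total variation distance between $\pi$ and the law of $X_t$ given $\eta_0$, averaged over $\eta_0$.

Let $\pi_1(r)$ and $\pi_4(r)$ be the critical probabilities of one arm and of four alternating arms to distance $r$. Define
\[
 w(r)=r^2\pi_1(r)\pi_4(r),\qquad \kappa=\frac{4\pi}{\arccos(-\sqrt q/2)}\in(4,6],\qquad \alpha=\frac4\kappa-\frac{7\kappa}{32}.
\]
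The number $\alpha$ increases with $q$ and tends to $1/8$ as $q\uparrow4$. It vanishes at
\[
 q_*=4\cos^2\big(\pi\sqrt{14}/4\big)\approx3.84.
\]
Our main result is the following, where $\asymp$ denotes equality up to constants depending on $q$ and $\eps$.

\begin{theorem}\label{thm:main}
Fix $1\le q<4$ and $\eps\in(0,1)$. For all large $n$, uniformly in $0<\mu\le n^{-8}$,
\[
 \Tm(\eps)\asymp\frac1\mu\quad\text{if }q<q_*,\qquad\qquad
 \Tm(\eps)\asymp\frac{1}{\mu\,w(n)}=\frac{n^{\alpha+o(1)}}{\mu}\quad\text{if }q>q_*,
\]
and $\Tm(\eps)=n^{o(1)}/\mu$ if $q=q_*$. For general $\mu\in(0,1]$, the same bounds hold after adding $cn^2\mu^{-a}$ to the lower bound and $Cn^2\mu^{-7/8}$ to the upper bound, where $a=a(q)>0$.
\end{theorem}

So for $q<q_*$, which covers percolation, FK--Ising and the three-state Potts model, the walker mixes on an arbitrarily large torus while each edge is refreshed a bounded number of times on average. For $q>q_*$ this fails, although the static phase transition is still continuous. In both cases critical mixing is polynomially faster than $n^2/\mu$.

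Theorem~\ref{thm:main} follows from two bounds in terms of arm probabilities, which are Theorems~\ref{thm:ub} and~\ref{thm:lb} below. These rely only on the crossing theory of~\cite{DST,DMT}. To evaluate them we need the arm exponents. At that point, and only there, we use the convergence of critical interfaces to SLE and CLE from the recent preprint~\cite{OAI}.

With both sums running over the powers of two $r\in[1,n]$, let
\[
 S(n)=\min\Big\{\sum_r\frac{\log(2r)}{\sqrt{w(r)}},\ \sum_r\frac{\log(2n/r)}{\sqrt{w(r)}}\Big\}.
\]

\begin{theorem}\label{thm:ub}
For $1\le q<4$ there is $C=C(q)$ such that, for all $n\ge200$, $\mu\in(0,1]$ and $\eps\in(0,1)$,
\[
 \Tm(\eps)\le\frac{C}{\eps^2}\Big(\frac{S(n)^2}{\mu}+\frac{n^2}{\mu^{7/8}}\Big).
\]
If $\mu\le n^{-8}$, the second term can be omitted.
\end{theorem}

\subsection{Lower bounds on the mixing time}
Let $W(n)=\max_{1\le r\le n}1/w(r)$. Since $S(n)^2\le CW(n)\log^4n$, the next result matches Theorem~\ref{thm:ub} up to logarithms when $\mu\le n^{-8}$, whatever the arm exponents are.

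\begin{theorem}\label{thm:lb}
For $1\le q<4$ there is $a=a(q)>0$ with the following property. For each $\eps\in(0,1)$ there is $c>0$ such that, for all large $n$ and all $\mu\in(0,1]$,
\[
 \Tm(\eps)\ge c\Big(\frac{W(n)}{\mu}+\frac{n^2}{\mu^{a}}\Big).
\]
\end{theorem}

We do not identify the exact power of $\mu$ that multiplies $n^2$. We expect it to involve the electrical resistance of critical clusters. The case $q\ge4$ is not treated.

\subsection{Related works}
\emph{Dynamical percolation.} The walk with $q=1$ was introduced by Peres, Stauffer and Steif~\cite{PSSt}, who obtained the order $n^2/\mu$ below $p_{\mathrm c}$. Peres, Sousi and Steif~\cite{PSSo} proved bounds of order $n^2+1/\mu$, up to logarithms, above $p_{\mathrm c}$. The comparison principle of Hermon and Sousi~\cite{HS} gives the upper bound $n^2/\mu$ at $p_{\mathrm c}$.

Work on the critical case has focused on the diffusion constant. Gu, Jiang, Peres, Shi, Wu and Yang~\cite{Gu} bounded it above by a power of $\mu$ for $d=2$ and $d\ge11$. Zuo and Peres~\cite{ZP} showed that it is of order $\mu^{3/4}$ for $d\ge11$. Their use of cluster averages, and of opening edges to compare two clusters, is close in spirit to our Lemma~\ref{lem:compare}.

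\emph{Dynamical random cluster.} Besides~\cite{LS}, we know of the work of Galanis, Goldberg and Mifsud~\cite{GGM} on random regular graphs, with subcritical $p$ and fast updates. We are not aware of an earlier result on the critical walk for any $q>1$. The value $q_*$ also appears in a prediction of Garban and Pete about exceptional times for the Glauber dynamics; see~\cite{DGP}. We neither use nor prove that prediction.

\emph{Methods.} Duminil-Copin, Manolescu and Tassion~\cite{DMT} proved that critical clusters touch at polynomially many points with positive probability. For $q=1$, pivotal points were analysed in depth in~\cite{GPS}. Our Proposition~\ref{prop:contact} gives the correct order of the number of contacts, with high probability and for all pairs of large clusters at once. Its proof uses Kesten's arm separation~\cite{Kes}, the flower domains of~\cite{DM}, and local surgery in the tradition of~\cite{AG}. Bounding Hellinger distances by entropy production in a stationary environment is an idea from~\cite{BDKY}.

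\subsection{Proof overview}
We begin with a heuristic. When $\mu$ is tiny, the walker is uniformly distributed on its current cluster. A vertex lies in a cluster of diameter about $r$ with probability about $\pi_1(r)$. Such a cluster has about $r^2\pi_4(r)$ closed edges leading to other clusters of comparable size, and each of them opens at rate $\mu$. So the stationary flux from scale $r$ to scale $2r$ is $\mu w(r)$. The dyadic scales behave like resistors in series, with resistances $1/(\mu w(r))$. Since $w(r)=r^{-\alpha+o(1)}$, the total resistance is dominated by the smallest scale if $\alpha<0$ and by the largest one if $\alpha>0$.

A coupling in the style of~\cite{LS} needs the environment to forget its past locally, and we have no such control at criticality. Instead we use the Dirichlet form, which lets us compare the values of a function on two clusters of the \emph{same} configuration. The comparison is efficient if the clusters are heavy and have many contacts. We show that large clusters that come close have both properties, and a coarse-graining argument upgrades this to a moment bound at every scale.

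We then apply the comparison to square roots of truncations of the density of $\upsilon_t$. The environment seen from the walker is stationary, so atypical regions carry no more than their share of the mass. This is why moment bounds suffice.

\subsection{Organization of the paper}
Section~\ref{sec:setup} collects static estimates, Section~\ref{sec:contact} studies contacts, and Section~\ref{sec:multi} contains the multi-scale analysis. The dynamics enters in Section~\ref{sec:move}. Theorems~\ref{thm:ub}, \ref{thm:lb} and~\ref{thm:main} are proved in Sections~\ref{sec:ub}, \ref{sec:lb} and~\ref{sec:exp}, respectively.

\section{Setup}\label{sec:setup}
Constants $c,C$ depend only on $q$ unless stated otherwise. Distances and diameters are in the sup norm, $\La_r(x)=x+[-r,r]^2$ and $\La_r=\La_r(0)$. Radii are rounded to integers, and we ignore the shifts of one lattice spacing between the primal, dual and medial lattices. A \emph{dyadic} number is a power of two that is at least $1$.

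The clusters \emph{of a box} are those of the configuration restricted to that box. A vertex $u$ is \emph{$r$-large} if an open path joins $u$ to $\partial\La_r(u)$. All boxes below are small enough to embed in the torus. Given the edges outside a planar domain, $\nu$ is a random cluster measure with some boundary condition inside it, and in particular satisfies the FKG inequality.

\subsection{Estimates for the critical model}
Let $\phi$ be the critical measure on $\Z^2$. Let $\pi_1(r,R)$ be the $\phi$-probability of an open crossing of $\La_R\setminus\La_r$. Let $\pi_4(r,R)$ be that of four crossings that are alternately open and dual-open. Set $\pi_i(R)=\pi_i(1,R)$, and $\pi_i(r,R)=1$ if $R\le r$. We use the following facts from~\cite{DST,DMT}, together with their duals.
\begin{itemize}
\item[(P1)] A quad of extremal distance at most $M$ has an open crossing with probability at least $c(M)>0$, under any boundary condition \cite[Theorem~1.2]{DMT}.
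\item[(P2)] If $A$ depends on the edges in $\La_r$, its probability under any boundary condition on $\La_{2r}$ is between $c\phi(A)$ and $C\phi(A)$.
\item[(P3)] For $r\le s\le R$ and $i\in\{1,4\}$, we have $\pi_i(r,R)\asymp\pi_i(r,s)\pi_i(s,R)$. Also $\pi_1(R)\ge c/R$ and
\[
 c(r/R)^{2-c}\le\pi_4(r,R)\le\pi_1(r,R)\le C(r/R)^c .
\]
\item[(P4)] Three alternating arms cross $\La_R\setminus\La_r$ within a half-plane with $\phi$-probability at most $C(r/R)^2$.
\end{itemize}
For (P3) and (P4) see \cite[Section~6]{DMT}. Define
\[
 m_i(r)=r^2\pi_i(r),\qquad \beta(r)=m_1(r)m_4(r)=r^2w(r).
\]
By (P3) and monotonicity of $\pi_i$, for $1\le s\le r$ we have
\begin{equation}\label{eq:growth}
 (s/r)^2m_i(r)\le m_i(s)\le C(s/r)^cm_i(r),\qquad cr\le\beta(r)\le r^4 .
\end{equation}

\subsection{Paths with few closed edges}
\begin{lemma}\label{lem:few}
For $\rho\in(0,\frac12]$ there is $C_\rho$ such that the following holds for $r\ge C_\rho$, under any boundary condition on $\La_{8r}$.
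\begin{itemize}
\item[(a)] There is a random variable $Y$ with $\E Y\le C_\rho$ such that any two $\rho r$-large vertices of $\La_{2r}$ are joined by a lattice path in $\La_{3r}$ with at most $Y$ closed edges.
\item[(b)] The number $\mathcal N$ of clusters of $\La_{4r}$ of diameter at least $\rho r/4$ satisfies $\E\mathcal N^2\le C_\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
For a $3b\times b$ rectangle $R$, let $Y_R$ be the least number of closed edges on a lattice path crossing it from left to right. Let $B$ be the set of vertices reachable in $R$ from the left side using at most $j$ closed edges. The value of $B$ is determined by the edges incident to $B$. If $B$ is within distance $2$ of the right side, then $Y_R\le j+2$.

Otherwise, remove the squares $\La_1(x)$, $x\in B$, from $R$, and take the component that contains the right side. Its closure is a quad with no edge incident to $B$, and its extremal distance is at most $3$ by the comparison principle. By (P1) it has an open crossing with conditional probability at least $c$, and then $Y_R\le j+2$. So $\PR(Y_R>j+2)\le(1-c)\PR(Y_R>j)$, and $Y_R$ has an exponential tail.

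Take $b=\rho r/100$, and consider the horizontal and vertical rectangles of this size with corners in $b\Z^2$ that lie in $\La_{3r}$. Their optimal crossings form a connected network, which meets every path from a vertex $u\in\La_{2r}$ to $\partial\La_{\rho r}(u)$. This proves (a) with $Y=\sum_RY_R$.

For (b), build the same network on the dual lattice in $\La_{5r}$. Every cluster counted by $\mathcal N$ crosses it, necessarily through one of its own open edges. So $\mathcal N$ is at most the sum of the dual variables $Y_R$.
\end{proof}

\subsection{Flowers}
An \emph{interface} is a curve of the loop representation. It has an open path on one side and a dual-open path on the other.

\begin{lemma}\label{lem:sep}
For each $\eps>0$ there is $\zeta>0$ such that, for all large $s$ and all $z$, there is an event $\Sep(z,s)$ with the following properties.
\begin{itemize}
\item It depends only on the edges within distance $s/8$ of $\partial\La_s(z)$.
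\item Its conditional probability given the edges at distance more than $s/2$ from $\partial\La_s(z)$ is at least $1-\eps$.
\item On this event, any two disjoint pieces of interface that leave $\partial\La_s(z)$ on the same side, and get to distance $s/8$ from it without returning, start at least $\zeta s$ apart.
\end{itemize}
\end{lemma}
\begin{proof}
Place $O(1/\zeta)$ points on $\partial\La_s(z)$ with spacing $\zeta s$, omitting those within $\zeta^{1/4}s$ of a corner. Let $\Sep(z,s)$ be the event that neither of the following occurs.
\begin{itemize}
\item[(i)] For some corner $y$, an open path joins $\La_{2\zeta^{1/4}s}(y)$ to $\partial\La_{s/16}(y)$.
\item[(ii)] For one of the chosen points $y$, three alternating arms join $\La_{3\zeta s}(y)$ to $\partial\La_{\zeta^{1/4}s/2}(y)$ in one of the two half-planes bounded by the side containing $y$.
\end{itemize}
Two pieces of interface that start too close to each other force (i) or (ii). By (P2)--(P4), these have conditional probability at most $C\zeta^{c}+C\zeta^{-1}\zeta^{3/2}$.
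\end{proof}

We recall the flower domains of~\cite{DM}. Follow each interface that enters $\La_{2s}(z)$ until it hits $\partial\La_s(z)$ or leaves $\La_{2s}(z)$, revealing the edges on its two sides. The \emph{flower} $\cF(z,s)$ is the component of unrevealed edges of $\La_{2s}(z)$ that contains $\La_s(z)$. The event $\{\cF(z,s)=D\}$ depends only on the edges outside $D$.

Suppose that some interface reaches $\partial\La_s(z)$, and call the hitting points \emph{tips}. They cut the boundary of the flower into \emph{petals}, which are alternately open and dual-open paths. An open path can enter or leave the flower only through an open petal. The part of the flower outside $\La_s(z)$ consists of disjoint \emph{pockets}. Each pocket is enclosed by a petal and by its \emph{mouth}, the arc of $\partial\La_s(z)$ between the two tips of that petal.

From now on, $\zeta$ is the constant given by Lemma~\ref{lem:sep} for $\eps=2^{-16}$. A flower is \emph{separated} if its tips are at least $\zeta s$ apart. This is the case on $\Sep(z,s)$.

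\section{Contacts between large clusters}\label{sec:contact}
A \emph{contact} between two distinct clusters $A,B$ of a box is an edge with one endpoint in each of them. Let $N(A,B)$ be the number of contacts, and let $|A|$ be the number of vertices of $A$.

\begin{proposition}\label{prop:contact}
For all $\eps>0$ and $\rho\in(0,\frac12]$ there are $\rho'\in(0,\rho)$ and $\delta>0$ such that, for all large $r$ and any boundary condition on $\La_{8r}$, the following holds with probability at least $1-\eps$. If $A\ne B$ are clusters of $\La_{4r}$ of diameter at least $\rho r$, and both meet $\La_{\rho'r}(y)$ for some $y\in\La_{3r}$, then
\[
 N(A,B)\ge\delta m_4(r)\qquad\text{and}\qquad\min\{|A|,|B|\}\ge\delta m_1(r).
\]
\end{proposition}

We first show that resampling a separated flower creates many contacts, or much mass, with positive probability. Edges are identified with their midpoints when we speak of sets of edges.

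\begin{lemma}\label{lem:surgery}
There is $c_0>0$ such that the following holds for all large $s$. Condition on a separated flower $\cF=\cF(0,s)$ and on all edges outside it, and let $P\ne P'$ be open petals. Define:
\begin{itemize}
\item $I$, the event that no two open petals are connected in $\cF$;
\item $J_1$, the set of vertices of $\La_{s/8}$ connected to $P$ in $\cF$;
\item $J_4$, the set of edges of $\La_{s/8}$ with one endpoint connected to $P$ and the other to $P'$ in $\cF$.
\end{itemize}
Then, for each $i\in\{1,4\}$, with conditional probability at least $c_0$ the event $I$ occurs and
\begin{equation}\label{eq:spread}
 |J_i\setminus H|\ge c_0m_i(s)\quad\text{for every set $H$ of diameter at most $c_0s$}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Corridors.} A corridor of width of order $s$ that arrives at a mouth can be prolonged to the corresponding petal, whatever the shape of the pocket. Indeed, let $a$ be a tip of this petal. Follow the circles around $a$ with radii in $[\zeta s/8,\zeta s/4]$, from the mouth into the pocket. Each of them meets the petal before it can return to $\partial\La_s$ on the other side of $a$. So the prolonged corridor, stopped at the petal, contains a quad of bounded extremal distance, and (P1) applies.

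Suppose that boundedly many such corridors are each assigned the type open or dual-open, and that corridors of different types are disjoint. Then with probability at least $c$ each of them has a crossing of its type. To see this, condition on the edges outside the union of the corridors of one type and apply FKG, and then do the same for the other type. Note also that $I$ occurs as soon as all the dual petals are connected to each other by dual-open paths in $\cF$.

\emph{First moment.} We claim that for each vertex (if $i=1$) or edge (if $i=4$) $x$ of $\La_{s/8}$,
\begin{equation}\label{eq:first}
 \PR(I,\ x\in J_i)\ge c\pi_i(s).
\end{equation}
For $i=1$, ask for an open path from $x$ to $\partial\La_{s/4}(x)$, an open circuit in $\La_{s/4}(x)\setminus\La_{s/8}(x)$, and an open crossing of a corridor from $\La_{s/8}(x)$ to $P$. Join the dual petals to each other through corridors that avoid this corridor and $\La_{s/2}(x)$. Then (P1), (P2) and FKG give~\eqref{eq:first}.

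For $i=4$, let $A(R)$ be the event that both endpoints of $x$ are connected to $\partial\La_R(x)$, but not to each other, in $\La_R(x)$. By (P2), it has probability of order $\pi_4(R)$ for $R\le s/4$. Apply Lemma~\ref{lem:sep} to $\La_{s/4}(x)$ with a small $\eps'$, obtaining a constant $\zeta'$ and an event $\Sep'$. Then
\[
 \PR\big(A(s/4)\setminus\Sep'\big)\le\eps'\,\PR\big(A(s/16)\big)\le\tfrac12\PR\big(A(s/4)\big)
\]
if $\eps'$ is a small enough constant.

Now follow the four interface strands issued from $x$ until they hit $\partial\La_{s/4}(x)$. With probability at least $c\pi_4(s)$, the edge $x$ is closed and all four strands arrive, at mutual distances at least $\zeta's/4$. The revealed region then has four petals with disjoint pockets inside $\La_{s/4}(x)$. Its two open petals are connected to the two endpoints of $x$, and its two dual petals are connected to each other through the dual edge of $x$. Corridors can be prolonged to these petals as above.

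Join the two inner open petals to $P$ and $P'$ by two disjoint corridors. They divide $\La_s\setminus\La_{s/4}(x)$ into two parts, each bordered by one inner dual mouth. In each part, join the inner dual petal to all the dual petals of $\cF$ that border that part. There are at most $C/\zeta$ corridors in total. If all are crossed, then $I$ occurs and $x\in J_4$. This proves~\eqref{eq:first}.

\emph{Second moment.} Let $J=J_i$ on $I$ and $J=\emptyset$ otherwise. If $x,y\in J$ are at distance $l\ge1$, then there are $i$ arms from each of them to distance $l/8$, and $i$ arms from $\La_{2l}(x)$ to $\partial\La_{s/4}(x)$. By (P2) and (P3),
\begin{equation}\label{eq:second}
 \PR(x,y\in J)\le C\pi_i(l)^2\pi_i(l,s)\le C\pi_i(l)\pi_i(s).
\end{equation}
Write $m=m_i(s)$. By~\eqref{eq:growth}, for $1/s\le\gamma\le1$, the expected number of ordered pairs in $J$ at distance at most $\gamma s$ is at most $C\gamma^cm^2$.

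Taking $\gamma=1$, the Paley--Zygmund inequality and~\eqref{eq:first} give $\PR(|J|\ge c_1m)\ge c_1$ for some $c_1>0$. For a small constant $\gamma$, Markov's inequality shows that with probability at least $1-c_1/2$ there are at most $(c_1m/2)^2$ pairs at distance at most $\gamma s$. On both events, a set of diameter at most $\gamma s$ contains at most $c_1m/2$ elements of $J$. Take $c_0=\min\{c_1/2,\gamma\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contact}]
The idea is that a violation of the proposition offers many places for the surgery of Lemma~\ref{lem:surgery}, while the result of the surgery reveals where it was performed.

Let $k$ be a large integer. Let $s_1$ be the power of two in $(\rho r/64,\rho r/32]$, and set
\[
 s_j=8^{1-j}s_1\quad(1\le j\le k),\qquad\rho'=8^{-k}\rho/16,\qquad\delta=c_0\rho'^2/2.
\]
Then $s_j\ge2\rho'r$, so~\eqref{eq:growth} gives
\begin{equation}\label{eq:delta}
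 2\delta m_i(r)\le c_0m_i(s_j)\quad\text{for all $j$ and $i\in\{1,4\}$}.
\end{equation}
For $y\in\La_{3r}$, let $z_j(y)$ be obtained by rounding the coordinates of $y$ down to multiples of $s_j/4$. Call the pairs $(z_j(y),s_j)$ \emph{locations}. Note that $\La_{\rho'r}(y)\subset\La_{s_j}(z_j(y))$.

\emph{Step 1: most flowers are separated.} Let $G$ be the event that, for every $y\in\La_{3r}$, the event $\Sep(z_j(y),s_j)$ occurs for at least $k/2$ values of $j$. For fixed $y$, the neighbourhoods of width $s_j/2$ of the squares $\partial\La_{s_j}(z_j(y))$ are disjoint. Also $z_k(y)$ determines every $z_j(y)$, and it takes at most $C\rho^{-2}64^k$ values. Lemma~\ref{lem:sep} therefore gives
\[
 \PR(G^{\mathrm c})\le C\rho^{-2}64^k\,2^k\,2^{-8k}=C\rho^{-2}2^{-k}.
\]

\emph{Step 2: a violation offers many locations.} Given a location $(z,s)$, the \emph{outer clusters} are the clusters of $\La_{4r}$ after deleting the edges of $\cF(z,s)$. Let $U_i(z,s)$ be the event that $\cF(z,s)$ is separated and has open petals $P,P'$, lying in distinct outer clusters $A_0,B_0$ of diameter at least $\rho r/4$, such that
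\[
 |A_0|<\delta m_1(r)\quad\text{if }i=1,\qquad\qquad N(A_0,B_0)<\delta m_4(r)\quad\text{if }i=4.
\]
This event is determined by the flower and the edges outside it.

Suppose that $A,B,y$ violate the proposition, with $|A|\le|B|$, and let $(z,s)=(z_j(y),s_j)$. The cluster $A$ contains an open path from $\La_s(z)$ to distance $\rho r/2$ from $z$. After its last visit to the flower, this path lies in an outer cluster $A_0\subset A$ that contains an open petal and has diameter at least $\rho r/4$. The same holds for $B$. So $U_1(z,s)\cup U_4(z,s)$ occurs whenever $\Sep(z,s)$ does. Writing $V$ for the event that the proposition is violated, we obtain
\begin{equation}\label{eq:many}
 \frac k2\,\PR(V\cap G)\le\sum_{i\in\{1,4\}}\sum_{(z,s)}\PR\big(U_i(z,s)\big).
\end{equation}

\emph{Step 3: surgery.} Let $\mathcal J_1$ be the family of vertex sets of the clusters of $\La_{4r}$ of diameter at least $\rho r/4$. Let $\mathcal J_4$ be the family of the sets of contacts between two such clusters. Each family has at most $\mathcal N^2$ members. Say that $J\in\mathcal J_i$ \emph{sits at} $(z,s)$ if
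\[
 |J\setminus\La_{3s}(z)|<\delta m_i(r),\qquad\text{and}\qquad|J\setminus H|\ge c_0m_i(s)\ \text{ for all $H$ of diameter at most }c_0s.
\]
On $U_i(z,s)$, apply Lemma~\ref{lem:surgery} to $P$ and $P'$. When $I$ occurs, the clusters that contain $A_0$ and $B_0$ are distinct, and they coincide with $A_0$ and $B_0$ outside the flower. If~\eqref{eq:spread} also holds, then the first of these clusters (for $i=1$), or their set of contacts (for $i=4$), sits at $(z,s)$. Hence
\begin{equation}\label{eq:sits}
 c_0\,\PR\big(U_i(z,s)\big)\le\PR\big(\text{some $J\in\mathcal J_i$ sits at }(z,s)\big).
\end{equation}

\emph{Step 4: a set sits at boundedly many locations.} Suppose that $J$ sits at $(z,s)$ and at $(z',s')$, with $s'\le s$. Then $6s'>c_0s$, since otherwise $H=\La_{3s'}(z')$ would contradict~\eqref{eq:delta}. Moreover, $\La_{3s}(z)$ meets $\La_{3s'}(z')$, since otherwise $|J|<2\delta m_i(r)\le c_0m_i(s)$. So $J$ sits at no more than $C$ locations, where $C$ depends only on $c_0$.

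Summing~\eqref{eq:sits} over locations, and using~\eqref{eq:many} and Lemma~\ref{lem:few}(b), we get
\[
 \PR(V)\le\frac Ck\,\E\mathcal N^2+C\rho^{-2}2^{-k}\le\frac{C\,C_\rho}k+C\rho^{-2}2^{-k}.
\]
This is less than $\eps$ for $k$ large.
\end{proof}

\section{Multi-scale analysis}\label{sec:multi}
\subsection{Good boxes}
\begin{definition}
Two vertices $u,v$ of a box $\La$ are \emph{$(k,b)$-linked in $\La$} if there are clusters $A_0\ni u,A_1,\dots,A_l\ni v$ of $\La$, with $0\le l\le k$, such that consecutive clusters are distinct and
\[
 N(A_{j-1},A_j)\min\{|A_{j-1}|,|A_j|\}\ge b\quad\text{for }1\le j\le l.
\]
\end{definition}
This property is preserved when $\La$ or $k$ increases, and when $b$ decreases. Links can be concatenated by adding the values of $k$.

\begin{definition}
Given $\rho$ and $k$, the box $\La_s(x)$ is \emph{good} if it contains a $\rho s$-large vertex, and any two $\rho s$-large vertices of $\La_{2s}(x)$ are $(k,\beta(s)/k)$-linked in $\La_{4s}(x)$.
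\end{definition}

\begin{lemma}\label{lem:good}
For each $\eps>0$ there are $\rho\in(0,\frac12]$, $k$ and $s_0$ such that, for $s\ge s_0$, the box $\La_s$ is good with probability at least $1-\eps$ under any boundary condition on $\La_{8s}$.
\end{lemma}
\begin{proof}
Applying (P1) in disjoint squares of side $\rho s$ shows that
\begin{equation}\label{eq:exist}
 \PR(\La_s\text{ contains no $\rho s$-large vertex})\le Ce^{-c/\rho}.
\end{equation}
Fix $\rho$ so that this is at most $\eps/3$. Then fix an integer $N\ge1$ such that $\PR(Y>N)\le\eps/3$ in Lemma~\ref{lem:few}(a), with $r=s$.

Set $\rho_0=\rho$. For $0\le i\le N+1$, let $\rho_i'$ and $\delta_i$ be given by Proposition~\ref{prop:contact} for $\rho_i$ and the error $\eps/(3N+6)$, and set $\rho_{i+1}=\rho_i'/(2N)$. With probability at least $1-\eps$, the box $\La_s$ contains a $\rho s$-large vertex, $Y\le N$, and all $N+2$ conclusions of the proposition hold. We work on this event.

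Two $\rho s$-large vertices of $\La_{2s}$ are joined by a path in $\La_{3s}$ with at most $N$ closed edges. This path visits at most $N+1$ clusters of $\La_{4s}$. So there is $i\le N+1$ such that none of them has diameter in $[\rho_{i+1}s,\rho_is)$. Keep only those of diameter at least $\rho_is$, which include the first and the last.

Two consecutive kept clusters are within distance $N(\rho_{i+1}s+1)\le\rho_i's$ of each other at a point of the path, provided $s$ is large. So they are either equal or satisfy the bounds of Proposition~\ref{prop:contact}. The two vertices are thus $(N,\delta_i^2\beta(s))$-linked. Take $k\ge\max\{N,\max_i\delta_i^{-2}\}$.
\end{proof}

\subsection{Representatives at all scales}
Set $v_1(x)=x$. For dyadic $r$ with $2\le r\le n/100$, let $v_r(x)$ be a vertex of $\La_r(x)$ that is $l$-large for the greatest possible $l\le r$. Ties are broken by a fixed order on the displacement from $x$.

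Let $K_r(x)$ be the least integer $k\ge1$ such that any two of the vertices
\[
 v_r(y),\ v_{r/2}(y),\qquad y\in\La_r(x),
\]
are $(k,\beta(r)/k)$-linked in $\La_{10r}(x)$. These objects depend on $\eta$ and are \emph{covariant}: translating both $x$ and $\eta$ by $z$ adds $z$ to $v_r(x)$ and leaves $K_r(x)$ unchanged.

\begin{proposition}\label{prop:moment}
For all dyadic $r$ with $2\le r\le n/100$, we have $\E_\nu K_r(x)^3\le C$.
\end{proposition}
\begin{proof}
Take $x=0$. Following any lattice path shows that two vertices of $\La_{2r}$ are $(8r,1)$-linked. So $K_r\le8r^4$ always.

Fix $\rho,k,s_0$ from Lemma~\ref{lem:good} for a small constant $\eps$. Let $\lambda$ be dyadic with $16\le\lambda\le\sqrt{r/s_0}$, and put $s=r/\lambda^2$. Call a site $y\in s\Z^2$ good if $\La_s(y)$ is good, and bad otherwise. Any set of $j$ sites contains at least $cj$ sites whose boxes $\La_{8s}(\cdot)$ are disjoint, so all $j$ sites are bad with probability at most $\eps^{cj}$.

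Let $b=r/(16\lambda)$, and consider the $3b\times b$ and $b\times3b$ rectangles in $\La_{4r}$ with corners in $b\Z^2$. If one of them has no lengthwise crossing by good sites, it contains a $*$-connected path of at least $\lambda/16$ bad sites. If $\eps$ is small, counting such paths shows that all the crossings exist with probability at least $1-Ce^{-c\lambda}$. Their union $\Gamma$ is then a connected set of at most $C\lambda^4$ good sites.

If $y,y'\in\Gamma$ are adjacent, then a $\rho s$-large vertex of $\La_s(y')$ lies in $\La_{2s}(y)$. Hence all the $\rho s$-large vertices within distance $s$ of $\Gamma$ are $(Ck\lambda^4,\beta(s)/k)$-linked in $\La_{10r}$. The open path from an $(r/\lambda)$-large vertex of $\La_{2r}$ crosses $\Gamma$, so it contains such a vertex. Also $\beta(s)\ge\lambda^{-8}\beta(r)$ by~\eqref{eq:growth}.

Finally, apply~\eqref{eq:exist} in boundedly many boxes. With probability at least $1-Ce^{-c\lambda}$, every $\La_{r/2}(y)$ with $y\in\La_r$ contains an $(r/\lambda)$-large vertex. In that case all the $v_r(y)$ and $v_{r/2}(y)$ are $(r/\lambda)$-large. We conclude that
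\[
 \PR(K_r>C\lambda^8)\le Ce^{-c\lambda}.
\]
This covers values of $\lambda$ up to order $\sqrt r$, and $K_r\le8r^4$. The moment bound follows.
\end{proof}

\section{Moving the walker across scales}\label{sec:move}
For a function $F(x,\eta)$, write $\langle F\rangle$ for its mean under $\pi\times\nu$, and $\|F\|_1=\langle|F|\rangle$. Let $\eta^e$ be $\eta$ with the edge $e$ flipped. Each edge flips at a rate between $c\mu$ and $\mu$, and $c\le\nu(\eta^e)/\nu(\eta)\le C$. So the Dirichlet form of the full system satisfies
\begin{equation}\label{eq:dir}
 \cE(F)\asymp\frac1{n^2}\,\E_\nu\Big[\sum_{xy\text{ open}}\big(F(x,\eta)-F(y,\eta)\big)^2+\mu\sum_{x,e}\big(F(x,\eta^e)-F(x,\eta)\big)^2\Big].
\end{equation}

\subsection{Comparing linked vertices}
For a box $\La$, let $D^0_\La(\eta)$ be the first sum in~\eqref{eq:dir} restricted to the edges of $\La$. Define
\[
 D_\La(\eta)=D^0_\La(\eta)+\sum_{e\in E(\La)}D^0_\La(\eta^e),\qquad
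 V_\La(\eta)=\sum_{x\in\La}\sum_{e\in E(\La)}\big(F(x,\eta^e)-F(x,\eta)\big)^2 .
\]
Averaging over the translates of a box, and using the bound on $\nu(\eta^e)/\nu(\eta)$, gives
\begin{equation}\label{eq:local}
 \langle D_{\La_{10r}(\cdot)}\rangle\le Cr^4\,\cE(F),\qquad\langle V_{\La_{10r}(\cdot)}\rangle\le\frac{Cr^2}{\mu}\,\cE(F).
\end{equation}

\begin{lemma}\label{lem:compare}
If $u$ and $v$ are $(k,b)$-linked in $\La$ in the configuration $\eta$, then
\[
 \big(F(u,\eta)-F(v,\eta)\big)^2\le Ck^2\big(b^{-1}V_\La(\eta)+|\La|\,D_\La(\eta)\big).
\]
\end{lemma}
\begin{proof}
For a set $A$ of vertices, let $F_A(\eta)$ be the average of $F(\cdot,\eta)$ over $A$. By Cauchy--Schwarz along a path, the oscillation of $F(\cdot,\eta)$ on a cluster of $\La$ is at most $(|\La|D^0_\La(\eta))^{1/2}$.

Let $e$ be a contact between two clusters $A,B$ of $\eta$. Then $A\cup B$ is a single cluster of $\eta^e$. Passing through the values $F_A(\eta^e)$ and $F_B(\eta^e)$, we get
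\[
 \big(F_A(\eta)-F_B(\eta)\big)^2\le\frac3{\min\{|A|,|B|\}}\sum_{x\in\La}\big(F(x,\eta^e)-F(x,\eta)\big)^2+3|\La|D^0_\La(\eta^e).
\]
Now average over the $N(A,B)$ contacts. For consecutive clusters in the link, this bounds the left-hand side by $3(b^{-1}V_\La+|\La|D_\La)$. The triangle inequality along the link concludes the proof.
\end{proof}

\subsection{The density of the full system}
By reversibility, the density of $\upsilon_t$ with respect to $\pi\times\nu$ is
\[
 h_t(x,\eta)=n^2\,\PR_{x,\eta}(X_t=0).
\]
Given the trajectory of the environment, the walk preserves $\pi$. Therefore
\begin{equation}\label{eq:fiber}
 \frac1{n^2}\sum_xh_t(x,\eta)=1\quad\text{for every }\eta.
\end{equation}
Moreover, let $u(x,\eta)$ be a covariant vertex and $Q(x,\eta)$ a covariant number. Translating by $-x$ gives
\begin{equation}\label{eq:share}
 \big\langle Q\cdot h_t(u(\cdot))\big\rangle=\sum_x\E_\nu\big[Q(0,\eta)\,\PR_{u(0,\eta),\eta}(X_t=-x)\big]=\E_\nu Q(0,\eta).
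\end{equation}

Let $L\ge2$ be the largest dyadic number not exceeding $\min\{2\mu^{-1/8},n/100\}$, and set
\[
 \theta_r=\big(\mu w(r)\big)^{-1/2}.
\]
For a function $f$, define $f_r(x,\eta)=f(v_r(x),\eta)$ and $(\tau_zf)(x,\eta)=f(x+z,\eta)$. Thus $f_1=f$, and $\tau_z$ preserves $\|\cdot\|_1$.

\begin{lemma}\label{lem:move}
Let $0\le f\le h_t$ for some $t\geq0$. For all dyadic $r\in[2,L]$ and all $z\in\T_n$,
\[
 \|f_r-f_{r/2}\|_1\le C\theta_r\,\cE(\sqrt f)^{1/2},\qquad
 \|f_r-\tau_zf_r\|_1\le C\Big(1+\frac{|z|}r\Big)\theta_r\,\cE(\sqrt f)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $F=\sqrt f$ and $Q=K_r^3$. Let $u(x)=v_r(x)$. Let $u'(x)$ be either $v_{r/2}(x)$, or $v_r(x+z)$ for a fixed $z$ with $|z|\le r$. By Lemma~\ref{lem:compare} and~\eqref{eq:local},
\[
 \Big\langle\frac{(F(u)-F(u'))^2}{Q}\Big\rangle\le C\Big(\frac{r^2}{\mu\beta(r)}+r^6\Big)\cE(F)\le C\theta_r^2\,\cE(F).
\]
The last step uses $\mu r^6w(r)\le\mu r^8\le2^8$. By~\eqref{eq:share} and Proposition~\ref{prop:moment},
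\[
 \big\langle Q\,(F(u)+F(u'))^2\big\rangle\le2\big\langle Q\,(h_t(u)+h_t(u'))\big\rangle=4\,\E_\nu Q\le C.
\]
Cauchy--Schwarz now gives $\|f(u)-f(u')\|_1\le C\theta_r\cE(F)^{1/2}$. A general $z$ is a sum of at most $1+|z|/r$ vectors of norm at most $r$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $G(y)=(\sqrt{y\wedge b}-\sqrt a)_+$ with $0\le a<b$. Then $\int_0^\infty\cE(G(h_t))\,dt$ is at most $\frac14\log(b/a)$ if $a>0$, and at most $b/4$ if $a=0$.
\end{lemma}
\begin{proof}
Let $\Phi$ be convex with $\Phi(0)=0$ and $\Phi''=(G')^2$, which equals $1/(4y)$ on $(a,b)$ and $0$ elsewhere. By Cauchy--Schwarz, $(y-y')(\Phi'(y)-\Phi'(y'))\ge(G(y)-G(y'))^2$. Since the chain is reversible and $h_t>0$ for $t>0$, it follows that
\[
 \frac{d}{dt}\langle\Phi(h_t)\rangle\le-\cE(G(h_t)).
\]
If $a>0$, choose $\Phi'(0)=0$, so that $0\le\Phi(y)\le\frac y4\log(b/a)$, and use $\langle h_0\rangle=1$. If $a=0$, choose $\Phi'(b)=0$, so that $-b/4\le\Phi\le0$. Integrating in time gives both bounds.
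\end{proof}

\section{Completing the proof of Theorem~\ref{thm:ub}}\label{sec:ub}
Sums over $r$ in this section run over dyadic numbers. Define
\[
 \Sigma_L=\sum_{r\le L}\theta_r\log(2r)+\frac nL\theta_L,\qquad
 \Sigma_1=\sum_{r\le L}\theta_r\log(2n/r)+\frac nL\theta_L .
\]
We will prove that, for both $\ell=L$ and $\ell=1$,
\begin{equation}\label{eq:goal}
 d(T)\le C\,\Sigma_\ell/\sqrt T\quad\text{for all }T>0.
\end{equation}
This implies the theorem. Indeed, $\min\{\Sigma_1,\Sigma_L\}\le\mu^{-1/2}S(n)+(n/L)\theta_L$. If $L>n/200$, which holds when $\mu\le n^{-8}$, the last term is at most $C\mu^{-1/2}S(n)$. Otherwise $L>\mu^{-1/8}$, and by~\eqref{eq:growth} the square of the last term is $n^2/(\mu\beta(L))\le Cn^2\mu^{-7/8}$.

Fix $t$ and write $h=h_t$. Split $h$ into a bounded part and high layers:
\[
 g=h\wedge4^6,\qquad f^j=\big(\sqrt h\wedge2^{j+1}-2^j\big)_+^2\quad(j\ge5).
\]
All these functions lie between $0$ and $h$. Since $h\le n^2$, only the layers with $2^j<n$ can be nonzero, and we consider only those. If $4^{j+1}\le h<4^{j+2}$ then $f^j=4^j$, so
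\begin{equation}\label{eq:layers}
 h-g\le16\sum_{j\ge5}f^j .
\end{equation}

\emph{Step 1: the high layers carry little mass at scale $\ell$.} By~\eqref{eq:fiber}, for every $\eta$ the function $f^j(\cdot,\eta)$ is supported on at most $n^24^{-j}$ vertices. Let $s\le\min\{2^{j/2},L\}$ be dyadic. Since $|v_s(x)-x|\le s$, the function $f^j_s(\cdot,\eta)$ is supported on at most $9s^2n^24^{-j}$ vertices.

Put $R_j=\lceil5sn2^{-j}\rceil$, so that $R_j\le\min\{n,6sn2^{-j}\}$. For every $(x,\eta)$, at least half of the vectors $z\in[0,R_j)^2$ satisfy $f^j_s(x+z,\eta)=0$. Hence
\begin{equation}\label{eq:half}
 \|f^j_\ell\|_1\le2\max_{|z|\le R_j}\|f^j_\ell-\tau_zf^j_s\|_1 .
\end{equation}
We now show that there are numbers $a_j$, not depending on $t$, such that
\begin{equation}\label{eq:aj}
 \|f^j_\ell\|_1\le Ca_j\,\cE\big(\sqrt{f^j}\big)^{1/2}\qquad\text{and}\qquad\sum_ja_j\le C\,\Sigma_\ell .
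\end{equation}

For $\ell=L$, take $s$ as large as allowed. In~\eqref{eq:half}, translate at scale $L$ and then descend to scale $s$. Lemma~\ref{lem:move} gives the first bound in~\eqref{eq:aj} with
\[
 a_j=\Big(1+\frac{6n2^{-j/2}}L\Big)\theta_L+\sum_{2^{j/2}<r\le L}\theta_r .
\]
There are at most $\log_2n\le\log_2L+n/L$ layers, and each $r$ appears in the last sum for at most $2\log_2r$ values of $j$. This gives the second bound.

For $\ell=1$, take $s=1$. In~\eqref{eq:half}, ascend to the smallest dyadic scale that is at least $\min\{R_j,L\}$, translate there, and descend to scale $1$. Lemma~\ref{lem:move} gives the first bound in~\eqref{eq:aj} with
\[
 a_j=\frac{6n2^{-j}}L\,\theta_L+\sum_{r\le\min\{12n2^{-j},L\}}\theta_r .
\]
Each $r$ now appears for at most $C\log(2n/r)$ values of $j$, which gives the second bound.

By~\eqref{eq:layers} and~\eqref{eq:aj},
\[
 \Delta_1:=\|h_\ell-g_\ell\|_1\le C\sum_ja_j\,\cE\big(\sqrt{f^j}\big)^{1/2}.
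\]
Here $h_\ell(x,\eta)$ stands for $h(v_\ell(x),\eta)$.

\emph{Step 2: the bounded part is nearly constant.} Ascend from scale $\ell$ to scale $L$, translate, and descend to scale $1$. Lemma~\ref{lem:move} gives
\[
 \Delta_2:=\max_{z\in\T_n}\|g_\ell-\tau_zg\|_1\le C\,\Sigma_\ell\,\cE(\sqrt g)^{1/2}.
\]

\emph{Step 3: conclusion.} By~\eqref{eq:share}, $\|h_\ell\|_1=1$. So $\|g\|_1\ge1-\Delta_1-\Delta_2$. Since $g\le h$ and $\|h\|_1=1$, this means that $\|h-g\|_1\le\Delta_1+\Delta_2$. Also $\|g-\tau_zg\|_1\le2\Delta_2$, and therefore $\|h-\tau_zh\|_1\le2\Delta_1+4\Delta_2$ for every $z$. By~\eqref{eq:fiber}, the average of $\tau_zh$ over $z$ is identically $1$. Thus
\[
 d(t)=\tfrac12\|h-1\|_1\le\Delta_1+2\Delta_2 .
\]
By Lemma~\ref{lem:entropy} and Cauchy--Schwarz, each of $\cE(\sqrt{f^j})^{1/2}$ and $\cE(\sqrt g)^{1/2}$ has average at most $C/\sqrt T$ over $t\in[0,T]$. Since $d$ is non-increasing, \eqref{eq:goal} follows.\qed

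\section{Proof of the lower bound (Theorem~\ref{thm:lb})}\label{sec:lb}
Let $4\le r\le n/100$ and $\psi(x)=(1-|x|/r)_+$. Suppose that $0\le F(x,\eta)\le\psi(x)$, and that $F(x,\eta)\ge\frac12$ with probability at least $1-\gamma$ for each $x\in\La_{r/4}$. In the stationary chain, $\E[(F(M_t)-F(M_0))^2]\le2t\cE(F)$. If $X_0\in\La_{r/4}$ and $|X_t-X_0|>2r$, then $F(M_t)=0$. By translation invariance, the walker started from $0$ therefore satisfies $\PR(|X_t|>2r)\le\gamma+Ctn^2r^{-2}\cE(F)$. Hence
\begin{equation}\label{eq:test}
 d(t)\ge1-\gamma-\frac{Ctn^2}{r^2}\,\cE(F)-\frac{Cr^2}{n^2}.
\end{equation}
We use two test functions.

\emph{The term $W(n)/\mu$.} Let $F(x,\eta)$ be the minimum of $\psi$ over the cluster of $x$. We may take $\gamma=C\pi_1(r)$. The jumps of the walker do not change $F$, and by reversibility it is enough to consider flips that open an edge.

Suppose that opening $e=uv$ merges two clusters $A\ni u$ and $B\ni v$, on which $F$ takes values $F_A>F_B$. Then $A\subset\La_r$, and $F$ changes only on $A$. With $l=\max_{y\in B}|y-u|$, the square of the change is
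\[
 (F_A-F_B)^2\le\min\{1,l/r\}^2\le4\sum_{R\le r\text{ dyadic}}(R/r)^2\,\mathbf 1_{\{l\ge R\}}.
\]
Let $s\le|y-u|<2s$ with $s\le2r$ dyadic, where we include $y=u$ in the case $s=1$. The event $\{A\ne B,\ y\in A,\ l\ge R\}$ forces:
\begin{itemize}
\item four arms from $e$ to distance $(s\wedge R)/8$;
\item one arm from $y$ to distance $s/8$;
\item if $R>4s$, one arm from $\La_{4s}(u)$ to distance $R$.
\end{itemize}
By (P2) and (P3), its probability is at most $C\pi_4(s\wedge R)\pi_1(s\vee R)$. Summing over $y$ and $R$ and using~\eqref{eq:growth}, the expected contribution of $e$ to $\sum_x(F(x,\eta^e)-F(x,\eta))^2$ is at most
\[
 C\sum_{s,R\le2r}\frac{s^2R^2}{r^2}\,\pi_4(s\wedge R)\pi_1(s\vee R)=\frac C{r^2}\sum_{s,R\le2r}m_4(s\wedge R)\,m_1(s\vee R)\le Cw(r).
\]
Only $O(r^2)$ edges contribute, so $\cE(F)\le C\mu r^2n^{-2}w(r)$. Now~\eqref{eq:test} gives
\[
 d(t)\ge1-C\pi_1(r)-C\mu t\,w(r)-Cr^2/n^2.
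\]
So $\Tm(\eps)\ge c/(\mu w(r))$ for all $r\in[r_0,c_2n]$, where $c,r_0,c_2$ depend only on $q$ and $\eps$. By (P3), $w$ changes by a bounded factor when $r$ is doubled. Hence $\Tm(\eps)\ge cW(n)/\mu$.

\emph{The term $n^2\mu^{-a}$.} Let $r=\lfloor c_2n\rfloor$ and $l=\mu^{-1/8}$. If $l>r/4$, then $n^2\mu^{-1/2}\le C/\mu$, and the previous bound suffices for any $a\le1/2$.

Otherwise, let $F(x,\eta)$ be the minimum of $\psi$ over the cluster of $x$ if this cluster has diameter at most $l$, and let $F(x,\eta)=\psi(x)$ if not. Then $|F-\psi|\le l/r\le\frac14$, so we may take $\gamma=0$. A jump of the walker changes $F$ only inside a cluster of diameter more than $l$, and then by at most $1/r$. The value $F(x,\eta)$ depends on $O(l^2)$ edges, and a flip changes it by at most $l/r$. Therefore
\[
 \cE(F)\le Cn^{-2}\big(\pi_1(l)+\mu l^4\big)\le Cn^{-2}\mu^a
\]
for some $a=a(q)\in(0,\frac12]$. Now~\eqref{eq:test} gives $\Tm(\eps)\ge cn^2\mu^{-a}$.\qed

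\section{Proof of Theorem~\ref{thm:main}}\label{sec:exp}
Define
\[
 \xi_1=\frac{(8-\kappa)(3\kappa-8)}{32\kappa},\qquad\xi_4=\frac{(12-\kappa)(4+\kappa)}{8\kappa},\qquad\text{so that}\quad\xi_1+\xi_4-2=\alpha .
\]
The next proposition is an expected consequence of conformal invariance, and we claim no novelty for it. See~\cite{Wu} for $q=2$, and~\cite{Pei} for related recent derivations. We include a proof because we need two-sided bounds between arbitrary scales.

\begin{proposition}\label{prop:exp}
For $i\in\{1,4\}$, every $\delta>0$ and all $1\le r\le R$,
\[
 c_\delta(r/R)^{\xi_i+\delta}\le\pi_i(r,R)\le C_\delta(r/R)^{\xi_i-\delta}.
\]
\end{proposition}

The proof uses the following three results.
\begin{itemize}
\item[(C1)] For $1\le q<4$, the critical Dobrushin interface in a square converges to chordal SLE$_\kappa$, in the uniform topology modulo reparametrization. The collection of all loops under $\phi$ converges to the nested whole-plane CLE$_\kappa$, in the sense that macroscopic loops can be matched with uniformly small error \cite[Theorem~1.1]{OAI}.
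\item[(C2)] In nested CLE$_\kappa$, the logarithms of the conformal radii of the loops around a point have i.i.d.\ decrements, whose tail at $x$ is of order $e^{-\xi_1x}$ \cite{SSW}. In the whole plane they therefore form a stationary renewal process.
\item[(C3)] The double points of SLE$_\kappa$ have Hausdorff dimension $2-\xi_4$ almost surely \cite{MW}. This remains true of the interior double points, since the intersection of the curve with the boundary has the smaller dimension $2-8/\kappa$ \cite{AS}.
\end{itemize}

\begin{proof}
Let $\overline a_i(\eps)$ and $\underline a_i(\eps)$ be the upper and lower limits of $\pi_i(\eps n,n)$ as $n\to\infty$. It suffices to prove that $\underline a_i(\eps)\asymp\overline a_i(\eps)\asymp\eps^{\xi_i}$. The proposition then follows by applying (P3) along scales of a large fixed ratio $1/\eps$.

\emph{One arm.} Let $G(r,R)$, for $R\ge4r$, be the event that no loop surrounding the origin has its distance from the origin in $[r,R]$. On this event, the annulus between these radii cannot contain both an open and a dual-open circuit around the origin. So it has an open or a dual-open crossing. Conversely, $G(r,R)$ is implied by an open circuit just inside radius $r$, another just outside radius $R$, and an open path joining them. By self-duality, FKG and (P1), we get $\phi(G(r,R))\asymp\pi_1(r,R)$.

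By (C2) and Koebe's quarter theorem, the CLE probability of $G(\eps,1)$ is of order $\eps^{\xi_1}$. By (C1), the limit points of $\phi(G(\eps n,n))$ lie between the CLE probabilities of $G(\eps/2,2)$ and $G(2\eps,1/2)$. This settles $i=1$.

\emph{Four arms.} Consider the Dobrushin interface in $\La_n$, rescaled to $[-1,1]^2$. Let $E(z,\eps,\rho)$ be the closed event that the curve visits $z+[-\eps,\eps]^2$, then reaches distance $\rho$ from $z$, and then visits $z+[-\eps,\eps]^2$ again. If $z$ is at distance at least $\rho$ from the boundary, this forces four arms from scale $\eps n$ to scale $\rho n/4$. Thus (C1), (P2) and (P3) give
\begin{equation}\label{eq:sleub}
 \PR_{\mathrm{SLE}}\big(E(z,\eps,\rho)\big)\le C_\rho\,\underline a_4(\eps).
\end{equation}

For a lower bound, take an edge $e$ of $\La_{n/8}$. Use the construction in the proof of~\eqref{eq:first}, with corridors leading to the boundary arcs. With probability at least $c\pi_4(n)$, the edge $e$ is closed and has four arms to distance $n/4$, both of its open arms reach the wired arc, and one of its dual arms reaches the free arc. The interface then passes by $e$ twice, and between the two passages it goes around the other dual arm.

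Apply the second moment method to the number of such edges in a box of radius $\eps n$, using the bound~\eqref{eq:second}. The box contains one with probability at least $c\pi_4(n)/\pi_4(\eps n)$. So, for $|z|\le1/16$ and $\eps\le1/16$,
\begin{equation}\label{eq:slelb}
 \PR_{\mathrm{SLE}}\big(E(z,\eps,\tfrac18)\big)\ge c\,\overline a_4(\eps).
\end{equation}

In particular $\overline a_4\le C\underline a_4$. By (P3), $\overline a_4$ is submultiplicative and $\underline a_4$ is supermultiplicative, up to constants. So both are of order $\eps^\xi$ for some $\xi$, and $\xi<2$ by (P3). Now~\eqref{eq:sleub} shows that the interior double points have dimension at most $2-\xi$.

The arm decomposition used for~\eqref{eq:second} also gives, for $|z|,|z'|\le1/16$,
\[
 \PR_{\mathrm{SLE}}\big(E(z,\eps,\tfrac18)\cap E(z',\eps,\tfrac18)\big)\le C\eps^{2\xi}|z-z'|^{-\xi}.
\]
The compact sets $\{z\colon|z|\le1/16,\ E(z,\eps,\frac18)\text{ occurs}\}$ decrease, as $\eps\downarrow0$, to a set of interior double points. By the last bound, \eqref{eq:slelb} and the second moment criterion \cite[Proposition~1]{Bef}, this set has dimension at least $2-\xi$ with positive probability. Comparing with (C3) gives $\xi=\xi_4$.
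\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:exp} and (P3), for every $\delta>0$ and all $1\le r\le R$,
\[
 c_\delta(R/r)^{\alpha-\delta}\le\frac{w(r)}{w(R)}\le C_\delta(R/r)^{\alpha+\delta}.
\]
The exponent $\alpha$ vanishes when $\kappa^2=128/7$, that is, when $q=q_*$.

If $q<q_*$, then $\alpha<0$ and $w$ grows polynomially. The first sum in $S(n)$ is bounded, while $W(n)\ge1$. If $q>q_*$, then $\alpha>0$. The second sum in $S(n)$ is at most $Cw(n)^{-1/2}$, while $W(n)\ge1/w(n)=n^{\alpha+o(1)}$. If $q=q_*$, both $S(n)$ and $W(n)$ are $n^{o(1)}$. In each case, Theorems~\ref{thm:ub} and~\ref{thm:lb} give the stated bounds.
\end{proof}

\end{document}
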